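# Lifting coalgebraic logics beyond semi-primal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz, Poiger and Teheux lift classical coalgebraic logics to logics valued in a finite semi-primal lattice expansion. Their lifting preserves presentability, expressivity and one-step completeness. We extend it to every finite algebra with two distinct constants. Presentability and expressivity are always preserved, and we determine exactly when one-step completeness is. In particular, all three are preserved for quasi-primal algebras with two distinct constants. For these algebras we also determine exactly when the results descend to ordinary set-based coalgebras. In the semi-primal case we translate an arbitrary classical presentation into an explicit lifted one with the same modal signature. Finally, we lift all monotone logics to the standard MV-chain $[0,1]$ and to its negation-free reduct.

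## 1. Introduction

### 1.1 Setting

A *classical logic* consists of functors $T:\mathsf{Set}\to\mathsf{Set}$ and $L:\mathsf{BA}\to\mathsf{BA}$ and a natural transformation $\delta:LP\Rightarrow PT$, where $P$ is contravariant powerset. Let $\widehat T$ be the Stone dual of $L$, so $\widehat TY$ is the space of ultrafilters of $L(\mathrm{Clop}\,Y)$. The adjoint transpose of $\delta$ is the natural map
$$\zeta_Y:TY\to\widehat TY,\qquad \zeta_Y(t)=\{\ell: t\in\delta_Y(Li(\ell))\},$$
where $i:\mathrm{Clop}\,Y\to PY$ is the inclusion. A logic, classical or not, is *one-step complete* if $\delta$ is componentwise injective. It is *expressive* if the transpose of $\delta$ is componentwise injective.

Throughout we assume the preservation properties used in [KPT, §§2–3]:

> **(H)** $T$ and $\widehat T$ preserve injections, surjections, and intersections of two subsets (closed subsets, for $\widehat T$).

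For $T$ this can always be arranged by changing $T\varnothing$ [Tr]. For $\widehat T$ it holds whenever $L$ has a presentation by operations and equations (see §2). We regard $TX_0$ as a subset of $TX$ when $X_0\subseteq X$, and likewise for $\widehat T$.

We write $\mathbf K$ for ordinary modal logic, with $T$ the finite powerset functor. It is one-step complete and expressive, and $\widehat TY$ is the powerset of $Y$ when $Y$ is finite.

### 1.2 Best previous results

Let $D$ be a finite semi-primal algebra with a bounded lattice reduct. Extending the primal case [KP], Kurz, Poiger and Teheux [KPT] construct a lifting $(T',L',\delta')$ over $\mathbb{HSP}(D)$ and prove the following.

* It preserves the existence of a presentation, one-step completeness and expressivity (Corollary 2.11, Theorems 3.7 and 3.8).
* The last two results also hold for ordinary $T$-coalgebras (Corollary 3.9).
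* Certain presentations by one meet-preserving or join-preserving operation can be lifted explicitly (Theorems 4.3 and 4.4).

They leave open the cases of quasi-primal algebras, the standard MV-chain and positive logics. They also ask how to lift other presentations, specifically those of neighbourhood logic and probabilistic logic.

Lin and Liau [LL] derive completeness from many-valued one-step completeness for three classes of semi-primal algebras. Hansen and Poiger [HP] treat many-valued dynamic logics. For Kripke frames, completeness is known over $[0,1]$ with an infinitary rule [HT], over finite positive MV-chains [Po], and over the pointed ordered group of reals [JP]. Two-valued positive fragments of coalgebraic logics are treated in [BKV, DK]. To my knowledge, [KPT] remains the most general result that transfers arbitrary classical logics to many-valued ones.

### 1.3 New results

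An *embedding* is an injective homomorphism. For a subalgebra $S\le D$, let $\mathrm{Emb}(S)$ be the set of embeddings $S\to D$.

**Theorem A.** *Let $D$ be any finite algebra with constants $0\ne1$. The lifting $(T',L',\delta')$ over $\mathbb{HSP}(D)$ constructed in §3 agrees with that of [KPT] when $D$ is a semi-primal lattice expansion. It has the following properties.*

1. *If $L$ has a presentation by operations and equations, so does $L'$.*
2. *If $(L,\delta)$ is expressive, so is $(L',\delta')$.*
3. *The lifting preserves one-step completeness for all classical logics if and only if*

   $(*)$ *every homomorphism from a finite product of subalgebras of $D$ to $D$ is a projection followed by an embedding.*

*Condition $(*)$ holds if all subalgebras of $D$ are simple and $\mathbb{HSP}(D)$ is congruence distributive. In particular, it holds if $D$ is quasi-primal.*

Thus all three properties are also preserved for Kleene's three-valued algebra and the four-valued De Morgan algebra, which are not quasi-primal.

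As in [KPT], the functor $T'$ acts on structured sets. The functor $L'$ also has a semantics $\delta^\top$ over ordinary $T$-coalgebras (§5), and there new obstructions appear. For $S\le D$ and a subgroup $H\le\mathrm{Aut}\,S$, let $S^H$ be the fixed subalgebra, and consider the restriction map
$$r_{S,H}:\mathrm{Emb}(S)/H\to\mathrm{Emb}(S^H),\qquad \varphi H\mapsto\varphi|_{S^H}.$$

**Theorem B.** *Let $D$ be quasi-primal with constants $0\neq 1$, and consider classical logics that have a presentation.*

1. *$(L',\delta^\top)$ always inherits one-step completeness if and only if $\mathrm{Aut}\,D$ is trivial.*
2. *$(L',\delta^\top)$ always inherits expressivity if and only if every $r_{S,H}$ is injective.*
3. *The lifting of every one-step complete logic is complete for $D$-valued $T$-models if and only if every $r_{S,H}$ is surjective.*

*Whenever one of these conditions fails, $\mathbf K$ is a counterexample.*

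Next let $D$ be a semi-primal lattice expansion, and put $D^+=D\setminus\{0\}$. The characteristic functions $\chi_e$ of $\{e\}$ and $\tau_d$ of $\{x:x\ge d\}$ are term operations [KPT, Theorem 1.14]. We apply unary operations to tuples coordinatewise. For $b:D^+\to\{0,1\}$ define
$$\Theta(b)=\begin{cases}b(1)&\text{if $b$ is constant,}\\ \bigvee\{d: b(d)\ne b(1)\}&\text{otherwise.}\end{cases}$$

**Theorem C.** *Let $D$ be a semi-primal lattice expansion, and take any presentation of $L$. Then $L'$ is presented by one operation $\heartsuit'$ for each operation $\heartsuit$ of $L$, of the same arity, and the following equations.*

* **(C1)** *The equations of $L$, with $\heartsuit$ replaced by $\heartsuit'$, negation by $\chi_0$, and each variable $x$ by $\chi_1(x)$.*
* **(C2)** *For each $\heartsuit$ and each $e\in D$,*
$$\chi_e(\heartsuit'x)=\bigvee_{b:\,\Theta(b)=e}\ \bigwedge_{d\in D^+}\chi_{b(d)}(\heartsuit'\tau_dx).$$

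In particular, finite presentations lift to finite presentations. Lifted neighbourhood logic has one unary operation and $|D|$ equations. The theorem applies equally to presentations of probabilistic logic [CP].

Finally, a *threshold chain* is a closed set $D\subseteq[0,1]$ with continuous operations, including $\min,\max,0,1$, together with a set $\Sigma$ of nondecreasing unary term operations fixing $0$ and $1$. We require that for all $r<s$ in $D$, some composite $\sigma$ of members of $\Sigma$ satisfies $\sigma(r)=0$ and $\sigma(s)=1$.

The standard and finite MV-chains are examples, with $\Sigma=\{x\oplus x,\ x\odot x\}$: the composites are the truncations of $2^kx-j$ for $0\le j<2^k$. So are their negation-free reducts and all their continuous expansions.

Call a presented classical logic *monotone* if the maps $\heartsuit_X(U)=\delta_X(\heartsuit U)$ are monotone in each argument. For a tuple $a$ from $D^X$ and $t\in TX$, put
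$$\heartsuit'_X(a)(t)=\sup\{r\in(0,1]: t\in\heartsuit_X\{a\ge r\}\},\qquad \sup\varnothing=0. \tag{1}$$
Here $\{a\ge r\}$ is the tuple of sets $\{x:a_i(x)\ge r\}$.

**Theorem D.** *Let $D$ be a threshold chain and let $(L,\delta)$ be monotone and one-step complete. Let $L_D$ be the functor on $\mathbb{ISP}(D)$ presented by the classically derivable positive one-step rules, or any basis for them (§7), and the equations*
$$\heartsuit(\sigma x)=\sigma(\heartsuit x)\qquad(\sigma\in\Sigma).$$

1. *For every subalgebra $A\le D^X$, formula (1) defines an embedding $L_DA\to D^{TX}$. In particular, the lifted logic is one-step complete.*
2. *An equation holds in all $D$-valued $T$-models if and only if it holds in all $L_D$-algebras.*
3. *Suppose also that $(L,\delta)$ is expressive, $T$ is finitary, and some unary term of $D$ exchanges $0$ and $1$. Then the lifted logic is expressive.*

**Sources of ideas.** The structured sets of §3 come from the duality for quasi-primal algebras [KW]. The use of $x\oplus x$ and $x\odot x$ follows [HT], and the use of $\tau_d$ follows [KP, KPT]. Formula (1) is a Sugeno integral; such modalities are used for behavioural distances in [FSWKN]. Part 3 of Theorem D is a standard separation argument (compare [BD]), and the new content of that theorem lies in parts 1 and 2.

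## 2. Preliminaries

Suppose $L$ has a presentation. Then a point $t\in\widehat TY$ is a $\{0,1\}$-valuation of the expressions $\heartsuit U$, with $U$ a tuple of clopens, that satisfies the equations. For closed $Y_0\subseteq Y$, restriction of clopens is surjective. Hence
$$t\in\widehat TY_0\iff\text{each }t(\heartsuit U)\text{ depends only on the trace of $U$ on }Y_0. \tag{2}$$
If two clopens agree on $Y_0\cap Y_1$, some clopen agrees with the first on $Y_0$ and with the second on $Y_1$. So (2) shows that $\widehat T$ preserves intersections. The rest of (H) for $\widehat T$ is [KPT, Corollary 2.7].

**Lemma 1.** *Let $(L,\delta)$ be one-step complete, and let $g:X\to Y$ be a map with dense image from a set to a Stone space. Then $\zeta_Y\circ Tg$ has dense image.*

*Proof.* The map $g^{-1}:\mathrm{Clop}\,Y\to PX$ is injective, and $L$ preserves injections by (H). So $\delta_X\circ L(g^{-1})$ is injective. This is the preimage map of $\zeta_Y\circ Tg$ on clopens. ∎

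Let $D$ be a threshold chain, or a finite algebra with the discrete metric. Suppose each modal symbol $\lambda$ is interpreted by maps $\lambda_X:(D^X)^n\to D^{TX}$ that are nonexpansive for the supremum metrics. For the discrete metric this is automatic.

A *$T$-model* is a map $\gamma:X\to TX$ together with an assignment of the variables in $D^X$. Connectives are evaluated pointwise, and $[\![\lambda(\theta)]\!]=\lambda_X([\![\theta]\!])\circ\gamma$. The next lemma is an approximate form of the usual one-step argument (compare [LL]).

**Lemma 2.** *Let $A\in\mathbb{ISP}(D)$ carry operations $\lambda^A$. Put $Y=\mathrm{Hom}(A,D)$ and $\hat a(u)=u(a)$. Suppose that for each $u\in Y$ the function $(\lambda,a)\mapsto u(\lambda^Aa)$ lies in the pointwise closure of the functions $(\lambda,a)\mapsto\lambda_Y(\hat a)(t)$, $t\in TY$. Then every equation valid in all $T$-models holds in $A$.*

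*Proof.* Fix such an equation and an assignment in $A$, and write $\theta^A$ for the value of a subformula $\theta$. For $\epsilon>0$ and $u\in Y$, choose $\gamma_\epsilon(u)\in TY$ that gives an approximation within $\epsilon$ on the finitely many modal subformulas. Assign $\widehat{p^A}$ to each variable $p$.

By induction, the value of each subformula $\theta$ in $(Y,\gamma_\epsilon)$ tends uniformly to $\widehat{\theta^A}$ as $\epsilon\to0$. The step for connectives uses uniform continuity, and a modal step adds at most $\epsilon$ to the error. Since $Y$ separates the points of $A$, the equation holds in $A$. ∎

## 3. The lifting for a finite algebra

In §§3–6, $D$ is finite with constants $0\ne1$, and $\mathcal A=\mathbb{HSP}(D)$.

### 3.1 $D$-sets

A *$D$-set* is a set $X$ with a label $v(x)\le D$ for each $x$, and an element $\varphi x\in X$ for each $\varphi\in\mathrm{Emb}(v(x))$. We require that inclusions act trivially and that
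$$v(\varphi x)=\varphi(v(x)),\qquad \psi(\varphi x)=(\psi\varphi)x.$$
Put $X_S=\{x:v(x)\le S\}$. By restriction, each $\varphi\in\mathrm{Emb}(S)$ acts as a bijection $X_S\to X_{\varphi S}$. A *morphism* is a map $f$ with $v(fx)\le v(x)$ and $f(\varphi x)=\varphi f(x)$.

The *orbits* $\{\varphi x:\varphi\in\mathrm{Emb}(v(x))\}$ are finite and partition $X$. A union of orbits is called *invariant*. Define
$$H_x=\{\alpha\in\mathrm{Aut}\,v(x):\alpha x=x\},\qquad E_x=v(x)^{H_x}.$$
Then $\varphi x=\psi x$ if and only if $\varphi H_x=\psi H_x$. Call $X$ *free* if all $H_x$ are trivial. Let $\mathsf{Set}_D$ be the category of free $D$-sets.

Each $D^n$ is a $D$-set, where a tuple is labelled by the subalgebra it generates. For $A\in\mathcal A$, the set $S'A=\mathrm{Hom}(A,D)$ is a free $D$-set, with $v(u)=u(A)$ and $\varphi u=\varphi\circ u$.

Let $P'X\le D^X$ be the algebra of morphisms $X\to D$. On the orbit of $x$, a morphism is determined by its value at $x$, and this value can be any element of $E_x$. Therefore
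$$P'X\cong\prod_xE_x, \tag{3}$$
where $x$ ranges over orbit representatives. Exchanging arguments identifies homomorphisms $A\to P'X$ with morphisms $X\to S'A$. This gives a dual adjunction between $\mathsf{Set}_D$ and $\mathcal A$, with unit $\varepsilon(x)=\mathrm{ev}_x$.

For any $D$-set $X$, put
$$RX=\{\varphi\circ\mathrm{ev}_x: x\in X,\ \varphi\in\mathrm{Emb}(E_x)\}\subseteq S'P'X.$$
This is the invariant subset generated by $\varepsilon(X)$. So $R$ is a subfunctor of $S'P'$ with values in $\mathsf{Set}_D$. By (3), each element of $RX$ has a unique such expression with $x$ an orbit representative, and $\varepsilon$ induces an isomorphism $P'RX\cong P'X$.

A *$D$-space* is a $D$-set $Z$ with a Stone topology in which each $Z_S$ is closed and each action map $Z_S\to Z$ is continuous. An example is $S'A\subseteq D^A$. Let $C(Z)$ be the algebra of continuous morphisms $Z\to D$.

### 3.2 The construction

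Let $X$ be a $D$-set. Since $X_S\cap X_{S'}=X_{S\cap S'}$, hypothesis (H) gives for each $t\in TX$ a least $S$ with $t\in T(X_S)$. Call it $v(t)$. Let $\varphi\in\mathrm{Emb}(S)$ act on $T(X_S)$ by applying $T$ to $\varphi:X_S\to X$.

This action maps $T(X_{S'})$ bijectively onto $T(X_{\varphi S'})$ for every $S'\le S$, so $v(\varphi t)=\varphi(v(t))$. We obtain a $D$-set $\overline TX$, functorially in $X$. It need not be free even when $X$ is.

If $X_0\subseteq X$ is invariant, then $TX_0\cap T(X_S)=T((X_0)_S)$. Hence $\overline TX_0$ is an invariant subset of $\overline TX$ with the induced structure. The same statements hold for $\widehat T$, $D$-spaces and closed invariant subsets. By naturality, $\zeta_Z:\overline TZ\to\widehat TZ$ is a morphism.

**Definition.** The lifting is given by
$$T'X=R\overline TX,\qquad L'A=C(\widehat TS'A),\qquad \delta'_X(f)=f\circ\zeta\circ T\varepsilon_X\in P'\overline TX\cong P'T'X.$$

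If $D$ is semi-primal, all embeddings are inclusions. Then $\mathsf{Set}_D$ is the category of [KPT], and $R\cong\mathrm{Id}$. The functors above are those of [KPT, Theorem 2.5, Propositions 2.6 and 3.4]. The two versions of $\delta'$ agree as well, because both are determined by their composite with $P'T'X\subseteq D^{TX}$, which is given by the formula above.

### 3.3 An extension lemma

**Lemma 3.** *Let $W$ be a closed invariant subset of a $D$-space $Z$. Then restriction $C(Z)\to C(W)$ is surjective. In particular, $\mathrm{ev}_z$ maps $C(Z)$ onto $E_z$. If $z$ and $z'$ lie in different orbits, then $(\mathrm{ev}_z,\mathrm{ev}_{z'})$ maps $C(Z)$ onto $E_z\times E_{z'}$.*

*Proof.* Let $f\in C(W)$ and suppose $W\ne Z$. Choose $S$ of least cardinality among the labels of points outside $W$, and put $K=Z_S$. Every point of $K\setminus W$ has label $S$. So
$$W'=W\cup\bigcup_{\varphi\in\mathrm{Emb}(S)}\varphi K$$
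is closed and invariant, and it contains all points with label $S$. There are finitely many labels, so it suffices to extend $f$ to $W'$.

Since $K$ is a Stone space and $S$ is finite, $f|_{K\cap W}$ extends to a continuous map $g:K\to S$. The set
$$O=\{z\in K: g(\alpha z)=\alpha g(z)\text{ for all }\alpha\in\mathrm{Aut}\,S\}$$
is clopen in $K$, is stable under $\mathrm{Aut}\,S$, and contains $K\cap W$. Redefine $g$ to be $0$ outside $O$. It is still a continuous extension, and it now commutes with $\mathrm{Aut}\,S$.

Put $f(\varphi z)=\varphi g(z)$ for $z\in K$. For $z\in W$ this agrees with the given $f$. Suppose $\varphi z=\psi z'$ with $z,z'\in K$ and $z\notin W$. Then $z'\notin W$, so $\varphi S=\psi S$, and $z'=\alpha z$ for $\alpha=\psi^{-1}\varphi\in\mathrm{Aut}\,S$. Hence $\psi g(z')=\varphi g(z)$.

Thus $f$ is a well-defined morphism on $W'$. It is continuous on each of the finitely many closed sets $W$ and $\varphi K$, and hence on $W'$.

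For the last assertions, take $W$ to consist of one or two orbits and use (3). ∎

## 4. Proof of Theorem A

We use the following standard facts [BS, Chapter IV]. If $D$ is quasi-primal, then its subalgebras are simple, $\mathcal A$ is congruence distributive, and $\mathcal A=\mathbb{ISP}(D)$.

We also use one consequence of distributivity. If $\theta$ is a maximal congruence and $\theta_1\cap\dots\cap\theta_m\subseteq\theta$, then some $\theta_i\subseteq\theta$, because $\theta=\bigcap_i(\theta\vee\theta_i)$.

### 4.1 One-step completeness

Suppose the subalgebras of $D$ are simple and $\mathcal A$ is congruence distributive. A homomorphism $S_1\times\dots\times S_m\to D$ has a maximal kernel, so it factors through a projection. The resulting map $S_i\to D$ is nonconstant, hence injective. This proves $(*)$.

Now assume only $(*)$, and let $X$ be free. We claim that $\varepsilon(X)$ is dense in $S'P'X$.

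By (3), $P'X=\prod_{i\in I}v(x_i)$. Let $h:P'X\to D$ be a homomorphism and let $a_1,\dots,a_m\in P'X$. Partition $I$ into finitely many blocks on which the label and all $a_k$ are constant. The elements that are constant on each block form a subalgebra $B$, isomorphic to a finite product of subalgebras of $D$. By $(*)$, $h$ agrees on $B$ with $\varphi\circ\mathrm{ev}_{x_i}=\mathrm{ev}_{\varphi x_i}$ for some $i$ and some $\varphi\in\mathrm{Emb}(v(x_i))$. This proves the claim.

If $(L,\delta)$ is one-step complete, then $\zeta\circ T\varepsilon_X$ has dense image by Lemma 1. The elements of $L'P'X$ are continuous functions, so $\delta'_X$ is injective.

Conversely, let $h:S_1\times\dots\times S_m\to D$ violate $(*)$. Its domain is $P'X$ for the free $D$-set $X=\coprod_i\mathrm{Emb}(S_i)$, and $h$ lies outside the invariant set $\varepsilon(X)$. For $\mathbf K$, the characteristic function of the orbit of $\{h\}$ is a nonzero element of $L'P'X$. It is sent to $0$ by $\delta'_X$. This proves part 3.

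### 4.2 Expressivity

Assume every component of $\zeta$ is injective, and put $Y=S'A$. We first show that $\zeta_Y$ preserves labels. For this it suffices to prove that, for closed $Y_0\subseteq Y$,
$$\zeta_Y(t)\in\widehat TY_0\implies t\in TY_0.$$

Glue two copies of $Y$ along $Y_0$, obtaining $i_1,i_2:Y\to Y'$. The space $Y'$ is compact. Its points are separated by preimages of clopens under the fold map and by copies of clopens disjoint from $Y_0$. So it is a Stone space.

If $\zeta_Y(t)\in\widehat TY_0$, then $\widehat Ti_1(\zeta_Yt)=\widehat Ti_2(\zeta_Yt)$. Injectivity of $\zeta_{Y'}$ gives
$$Ti_1(t)=Ti_2(t)\in T(i_1Y)\cap T(i_2Y)=T(i_1Y_0).$$
Hence $t\in TY_0$. We conclude that
$$\zeta_Y\text{ identifies }\overline TY\text{ with an invariant subset of }\widehat TY. \tag{4}$$

By the triangle identity, the transpose of $\delta'$ is
$$R\overline TY\to S'L'A,\qquad \varphi\circ\mathrm{ev}_t\mapsto\varphi\circ\mathrm{ev}_{\zeta t}.$$
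By (4), distinct orbits remain distinct and $E_{\zeta t}=E_t$. So Lemma 3 shows that this map is injective and preserves labels. This proves part 2.

The definition of expressivity in [KPT] also lists standing conditions. For its class $\mathcal M$ of monomorphisms we take the label-preserving injections. Every morphism factors as an epimorphism followed by the inclusion of the orbits that meet its image, and both $\overline T$ and $R$ preserve $\mathcal M$. An initial $L'$-algebra exists whenever $L$ has a presentation, by part 1.

### 4.3 Presentations

**Lemma 4.** *Let $D$ be quasi-primal and let $Z$ be a $D$-space. Every homomorphism $h:C(Z)\to D$ equals $\varphi\circ\mathrm{ev}_z$ for some $z\in Z$ and $\varphi\in\mathrm{Emb}(E_z)$.*

*Proof.* Let $B\le C(Z)$ be finite. The kernels of the maps $\mathrm{ev}_z|_B$ are maximal and intersect in the diagonal. The kernel of $h|_B$ is also maximal, so it equals one of them. Thus
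$$\{z:\ker\mathrm{ev}_z|_B=\ker h|_B\}$$
is a nonempty clopen set, and it shrinks as $B$ grows. Since $C(Z)$ is locally finite, compactness gives $z$ with $\ker\mathrm{ev}_z=\ker h$. By Lemma 3, the image of $\mathrm{ev}_z$ is $E_z$. ∎

An endofunctor of a variety has a presentation if and only if it preserves filtered colimits and reflexive coequalizers ([KR, Theorem 4.7] and [ARV, Theorem 7.7]). Assume $L$ has a presentation, and suppose first that $D$ is quasi-primal.

*Filtered colimits.* An element of $C(Z)$ is a family of continuous maps $Z_S\to S$ that commutes with all embeddings between subalgebras. So the underlying set of $L'A$ is a finite limit of sets
$$\mathrm{Cont}\big(\widehat T\,\mathrm{Hom}(A,S_1),\,S_2\big),\qquad S_1,S_2\le D.$$
Each of these preserves filtered colimits in $A$. Indeed, $\mathrm{Hom}(-,S_1)$ turns them into cofiltered limits of Stone spaces, $\widehat T$ preserves such limits, and $\mathrm{Cont}(-,S_2)$ turns them back into filtered colimits. Finite limits commute with filtered colimits, so $L'$ preserves filtered colimits.

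*Reflexive coequalizers.* Let $f,g:B\to A$ have a common section and coequalizer $q:A\to Q$. Put $Y=S'A$, $f^*=S'f$ and $g^*=S'g$. Then $S'Q$ is the closed invariant set
$$Y_0=\{u\in Y:f^*u=g^*u\}.$$
The maps $f^*$ and $g^*$ identify $Y$ with closed invariant subsets of $S'B$. The common section gives $f^*Y\cap g^*Y=g^*Y_0$.

The map $L'q$ is restriction to $\widehat TY_0$, so it is surjective by Lemma 3. Since $\mathcal A=\mathbb{ISP}(D)$, it remains to show that every $h:L'A\to D$ with $h\circ L'f=h\circ L'g$ factors through $L'q$.

Write $h=\varphi\circ\mathrm{ev}_z$ by Lemma 4. Since $\varphi$ is injective, all members of $L'B$ agree at $\widehat Tf^*(z)$ and $\widehat Tg^*(z)$. By Lemma 3 these two points lie in one orbit. As $\widehat T(f^*Y)$ is invariant,
$$\widehat Tg^*(z)\in\widehat T(f^*Y)\cap\widehat T(g^*Y)=\widehat T(g^*Y_0).$$
Hence $z\in\widehat TY_0$, and $h$ factors as required.

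*Arbitrary $D$.* Let $D^\sharp$ be $D$ expanded by the ternary discriminator. It is quasi-primal and has the same subalgebras and embeddings as $D$. Let $L^\sharp$ be the lifting of $L$ for $D^\sharp$. Let $U:\mathbb{HSP}(D^\sharp)\to\mathcal A$ be the reduct functor, with left adjoint $F$.

Restriction is a natural isomorphism of $D$-spaces $\mathrm{Hom}(FA,D^\sharp)\cong\mathrm{Hom}(A,D)$. Hence $L'\cong UL^\sharp F$. All three factors preserve filtered colimits and reflexive coequalizers; for $U$, this is because these colimits are computed on underlying sets. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

The semantics over ordinary sets is
$$\delta^\top_X:L'(D^X)\to D^{TX},\qquad f\mapsto f\circ\zeta\circ T(\mathrm{ev}),$$
where $\mathrm{ev}:X\to S'(D^X)$ is evaluation. Its transpose is the map $T\,\mathrm{Hom}(A,D)\to\mathrm{Hom}(L'A,D)$ given by $t\mapsto\mathrm{ev}_{\zeta t}$.

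Let $F_n$ be the free algebra on $n$ generators, so that $S'F_n=D^n$. The $n$-ary modal symbols are the elements $\lambda\in L'F_n=C(\widehat T(D^n))$. They are the rank-one terms of any presentation of $L'$. In $T$-models and in an $L'$-algebra $\xi:L'A\to A$, respectively, they are interpreted by
$$\lambda_X(a)=\lambda\circ\zeta\circ Ta,\qquad \lambda^A(a)=\xi(\lambda\circ\widehat T\hat a).$$
*Completeness for $T$-models* means that every equation valid in all $T$-models holds in all $L'$-algebras.

For the counterexamples, given $S$ and $H$, let $s\in D^n$ enumerate $S$. In the logic $\mathbf K$, the set
$$t_H=\{\eta s:\eta\in H\}\in\widehat T(D^n)$$
has label $S$ and stabilizer $H$. So $E_{t_H}=S^H$.

**Part 1.** Suppose $\mathrm{Aut}\,D$ is trivial. Any set $X$ with constant label $D$ is then a free $D$-set with $P'X=D^X$. The map $\delta^\top_X$ is $\delta'_X$ followed by an inclusion, so Theorem A applies.

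Otherwise take $\mathbf K$ and a singleton $X$. Then $S'(D^X)=\mathrm{Aut}\,D$. The subset $\mathrm{Aut}\,D$ forms a one-point orbit in $\widehat T(\mathrm{Aut}\,D)$, and it differs from $\varnothing$ and $\{\mathrm{id}\}$. The characteristic function of this orbit is nonzero, but $\delta^\top_X$ sends it to $0$.

**Part 2.** Suppose the classical logic is expressive and all $r_{S,H}$ are injective. Let $\mathrm{ev}_{\zeta t}=\mathrm{ev}_{\zeta t'}$. By (4) and Lemma 3, $t'=\varphi t$ for some $\varphi$, and $\varphi$ fixes $E_t$ pointwise. Injectivity of $r_{v(t),H_t}$ gives $\varphi\in H_t$. Hence $t'=t$.

Conversely, suppose $\varphi,\psi\in\mathrm{Emb}(S)$ agree on $S^H$ and $\varphi H\ne\psi H$. Then $\varphi t_H\ne\psi t_H$. But every $f\in L'F_n$ has $f(t_H)\in S^H$, so $f(\varphi t_H)=f(\psi t_H)$. Thus the transpose is not injective.

**Part 3.** Suppose all $r_{S,H}$ are surjective. Let $\xi:L'A\to A$ be an algebra and let $u\in Y=S'A$. By Lemma 4, $u\xi=\varphi\circ\mathrm{ev}_z$ with $\varphi\in\mathrm{Emb}(E_z)$. Extend $\varphi$ to $\psi\in\mathrm{Emb}(v(z))$. Then $u\xi=\mathrm{ev}_{\psi z}$. By Lemma 1, $\psi z$ lies in the closure of $\zeta(TY)$. Lemma 2 now gives completeness.

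Conversely, put $E=S^H$ and suppose $\varphi\in\mathrm{Emb}(E)$ does not extend to $S$. Work with $\mathbf K$. For $e\in E$, let $\lambda_e\in L'F_n$ take the value $e$ at $t_H$ and vanish outside the orbit of $t_H$. Let $\kappa$ be the characteristic function of the orbit of the tuple
$$\big((d)_{d\in D},\ (\varphi e)_{e\in E}\big).$$
In a quasi-primal algebra, every operation that preserves subalgebras and isomorphisms between subalgebras is a term operation [Pi]. So $\kappa$ is a term. Consider the equation
$$\kappa\big((p_d)_{d\in D},\ (\lambda_e(q_1,\dots,q_n))_{e\in E}\big)=0. \tag{5}$$

Suppose (5) fails at a state of a Kripke model, and let $t$ be the set of values of $(q_1,\dots,q_n)$ at the successors of that state. Then some $\alpha\in\mathrm{Aut}\,D$ satisfies $\lambda_e(t)=\alpha\varphi(e)$ for all $e\in E$. Taking $e=1$ shows that $t=\psi t_H$ for some $\psi\in\mathrm{Emb}(S)$. Hence $\psi(e)=\alpha\varphi(e)$ for all $e\in E$. So $\alpha^{-1}\psi$ extends $\varphi$, a contradiction. Thus (5) is valid in all $T$-models.

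Now let $A=D\times S$ and $z=\{\eta\circ\pi_2:\eta\in H\}\in\widehat TS'A$. Then $E_z=E$. Each $f(\varnothing)$, for $f\in L'A$, lies in the least subalgebra of $D$. So
$$\xi(f)=\big(\varphi f(z),\ f(\varnothing)\big)$$
defines an $L'$-algebra on $A$. Assign $p_d=(d,0)$ and $q_i=(0,s_i)$. The first coordinate of $\lambda_e^A(q)$ is $\varphi(e)$. Hence the left side of (5) has first coordinate $1$, and (5) fails in $A$. ∎

**Examples.** If $D$ is a quasi-primal chain, all groups $\mathrm{Aut}\,S$ are trivial, so all three conditions hold. This covers the finite Gödel chains with the Baaz delta, which are not semi-primal once they have four elements.

For the eight-element Boolean algebra expanded by the discriminator, all three conditions fail. Its automorphism group is $S_3$. With $S=D$ and $|H|=3$, the map $r_{S,H}$ goes from two elements to one. With $S=D$ and $|H|=2$, it goes from three elements to six.

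## 6. Proof of Theorem C

Let $M$ be the functor presented by (C1) and (C2). Both $M$ and $L'$ preserve filtered colimits, and $\mathcal A$ is locally finite. So it suffices to give a natural isomorphism on finite algebras.

Let $A$ be finite and put $Y=S'A$. Then $A\cong\prod_{y\in Y}v(y)$. We identify subsets of $Y$ with the $\{0,1\}$-valued elements of $A$, which form the range of $\chi_1$.

**Step 1: the homomorphisms $MA\to D$.** Let $h$ assign values in $D$ to the generators $\heartsuit'a$. Then $h$ satisfies (C2) if and only if, for every $\heartsuit$ and $a$, the function $d\mapsto h(\heartsuit'\tau_da)$ is $\{0,1\}$-valued and has $\Theta$-value $h(\heartsuit'a)$. In that case $h$ is determined by its values on tuples of subsets, and these values lie in $\{0,1\}$. Condition (C1) says exactly that they form a point $t\in\widehat TY$.

Conversely, given $t\in\widehat TY$, define
$$h_t(\heartsuit'a)=\Theta(b),\qquad\text{where } b(d)=t(\heartsuit\,\tau_da). \tag{6}$$
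On a tuple of subsets $b$ is constant, so $h_t$ extends $t$. Therefore $h_t$ satisfies (C1) and (C2). So $t\mapsto h_t$ is a continuous bijection $\widehat TY\to S'MA$, and hence a homeomorphism. By (6) it is natural in $A$.

**Step 2: if $t\in\widehat T(Y_S)$, then $h_t$ takes values in $S$.** For $d\in D^+$, let $d^S$ be the least element of $S$ above $d$. The tuples $\tau_da$ and $\tau_{d^S}a$ agree on $Y_S$, so $b(d)=b(d^S)$ by (2). Thus the join in the definition of $\Theta(b)$ is a join of elements of $S$. The values $0$ and $1$ also lie in $S$.

**Step 3: the converse.** Suppose $h_t$ takes values in $S$, and let $y\notin Y_S$. Choose $c\in v(y)\setminus S$, so that $c\ne0,1$. Let $U$ and $U'$ be tuples of subsets that differ only in that $y\in U'_i\setminus U_i$. Let $a$ agree with $U$, except that $a_i(y)=c$. Then
$$\tau_da=\begin{cases}U'&\text{if }0<d\le c,\\U&\text{if }d\not\le c.\end{cases}$$
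If $t(\heartsuit U)\ne t(\heartsuit U')$, then (6) gives $h_t(\heartsuit'a)=\bigvee\{d:0<d\le c\}=c$. This contradicts $c\notin S$.

Changing one point at a time, we see that $t(\heartsuit U)$ depends only on the trace of $U$ on $Y_S$. By (2), $t\in\widehat T(Y_S)$.

Steps 2 and 3 show that $t\mapsto h_t$ preserves labels, so it is an isomorphism of $D$-spaces. Semi-primal duality gives $B\cong C(S'B)$ naturally for $B\in\mathcal A$ ([KW]; [KPT, Theorem 1.20]). Hence
$$MA\cong C(S'MA)\cong C(\widehat TY)=L'A.\qquad∎$$

## 7. Proof of Theorem D

### 7.1 Positive rules

A *positive one-step rule* has the form $\Gamma/\alpha\le\beta$. Here $\Gamma$ is a finite set of inequalities between bounded-lattice terms. The terms $\alpha$ and $\beta$ are bounded-lattice combinations of modal symbols applied to bounded-lattice terms.

For a bounded distributive lattice $K$, let $\Lambda K$ be the set of expressions $\heartsuit k$, with $k$ a tuple from $K$. A map from $\Lambda K$ to a bounded distributive lattice *obeys* the rule if it satisfies the conclusion under every assignment in $K$ that satisfies $\Gamma$. The rule is *sound* if all the interpretation maps $\Lambda PX\to PTX$ obey it.

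The rule is *classically derivable* if $\alpha\le\beta$ holds in $L(B_\Gamma)$, where $B_\Gamma$ is the Boolean algebra presented by $\Gamma$ on the variables of the rule. Derivable rules are sound. The algebra $B_\Gamma$ is a finite powerset, so one-step completeness gives the converse.

A *basis* is a set $\mathcal R$ of sound rules such that every map $\Lambda K\to\{0,1\}$ that obeys $\mathcal R$ obeys all sound rules. This is a purely two-valued condition. It implies the same property for maps $\Lambda K\to D$, because the bounded-lattice homomorphisms $D\to\{0,1\}$ separate points.

Fix a basis $\mathcal R$. For $A\in\mathbb{ISP}(D)$, let $V(A)$ be the set of maps $h:\Lambda A\to D$ that obey $\mathcal R$ and satisfy $h(\heartsuit\sigma a)=\sigma h(\heartsuit a)$ for all $\sigma\in\Sigma$. Give $V(A)$ the topology of pointwise convergence. The algebra $L_DA$ is the subalgebra of $D^{V(A)}$ generated by the coordinate functions. Its elements are continuous functions on $V(A)$.

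### 7.2 Soundness

Let $A\le D^X$ and $t\in TX$, and put $h_t(\heartsuit a)=\heartsuit'_X(a)(t)$. We show that $h_t\in V(A)$.

The value $c=h_t(\heartsuit a)$ lies in $D$, because $D$ is closed and $r$ can be replaced by $\min(D\cap[r,1])$ in (1). By monotonicity,
$$c\ge r\iff t\in\heartsuit_X\{a\ge r\}\qquad\text{for }r\in(0,1]\setminus\{c\}. \tag{7}$$

For $r\in(0,1]$, the cut $a\mapsto\{a\ge r\}$ is a bounded-lattice homomorphism $A\to PX$. So if the premises of a sound rule hold in $A$, its conclusion holds for every cut. By (7), $h_t(\alpha)\ge r$ implies $h_t(\beta)\ge r$ for all but finitely many $r$. Hence $h_t(\alpha)\le h_t(\beta)$.

Next extend $\sigma\in\Sigma$ to a continuous nondecreasing map on $[0,1]$, linearly on the gaps of $D$. Let $r\in(0,1]$ with $r\neq\sigma(c)$, and let $r^*$ be least with $\sigma(r^*)=r$. Then $r^*>0$, $r^*\ne c$, and $\{\sigma a\ge r\}=\{a\ge r^*\}$. By (7),
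$$t\in\heartsuit_X\{\sigma a\ge r\}\iff c\ge r^*\iff\sigma(c)\ge r.$$
Thus $h_t(\heartsuit\sigma a)=\sigma(c)$, and $h_t\in V(A)$.

The maps $\heartsuit'_X$ are natural in $X$ and agree with $\heartsuit_X$ on $\{0,1\}$-valued arguments. They are nonexpansive, because $\|a-b\|\le\epsilon$ implies $\{a\ge r\}\subseteq\{b\ge r-\epsilon\}$.

### 7.3 Density

**Lemma 5.** *For every $A\le D^X$, the set $\{h_t:t\in TX\}$ is dense in $V(A)$.*

*Proof.* Fix $h\in V(A)$, finitely many expressions $\heartsuit_ia_i$, and $\epsilon>0$. Put
$$c_i=h(\heartsuit_ia_i),\qquad I=\{i:c_i>\epsilon\},\qquad J=\{j:c_j<1-\epsilon\}.$$
Choose composites of members of $\Sigma$ as follows:

* for $i\in I$, a map $\sigma_i$ with $\sigma_i(c_i)=1$ that vanishes on $D\cap[0,c_i-\epsilon]$;
* for $j\in J$, a map $\rho_j$ with $\rho_j(c_j)=0$ that equals $1$ on $D\cap[c_j+\epsilon,1]$.

Then $h(\heartsuit_i\sigma_ia_i)=1$ and $h(\heartsuit_j\rho_ja_j)=0$. Define tuples of subsets
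$$U_i=\{\sigma_ia_i>0\}\subseteq\{a_i\ge c_i-\epsilon\},\qquad V_j=\{\rho_ja_j=1\}\supseteq\{a_j\ge c_j+\epsilon\}.$$
If some $t\in TX$ lies in every $\heartsuit_iU_i$ and in no $\heartsuit_jV_j$, then $|h_t(\heartsuit_ia_i)-c_i|\le\epsilon$ for all $i$, and we are done. So suppose that, in $PTX$,
$$\bigcap_{i\in I}\heartsuit_iU_i\subseteq\bigcup_{j\in J}\heartsuit_jV_j. \tag{8}$$

Take disjoint tuples of variables $p_i$ for $i\in I$ and $q_j$ for $j\in J$. Let $\Gamma$ consist of all inequalities $\bigwedge F\le\bigvee G$, with $F$ a set of $p$-variables and $G$ a set of $q$-variables, that hold under $p_i=U_i$ and $q_j=V_j$. We claim that the rule
$$\Gamma\ \Big/\ \bigwedge_{i\in I}\heartsuit_ip_i\le\bigvee_{j\in J}\heartsuit_jq_j \tag{9}$$
is sound.

Consider an assignment in a powerset $PW$ that satisfies $\Gamma$. For $w\in W$, let $F$ be the set of $p$-variables true at $w$, and $G$ the set of $q$-variables false at $w$. The inequality $\bigwedge F\le\bigvee G$ fails at $w$, so it is not in $\Gamma$. Hence it fails under $(U,V)$ at some point $g(w)\in X$. This defines $g:W\to X$ with
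$$p_i\subseteq g^{-1}U_i,\qquad g^{-1}V_j\subseteq q_j.$$
Pulling (8) back along $Tg$ and using monotonicity gives the conclusion of (9). So (9) is sound, and $h$ obeys it.

Finally, $\Gamma$ holds in $A$ under $p_i=\sigma_ia_i$ and $q_j=\rho_ja_j$. Indeed, at each point of $X$, each inequality in $\Gamma$ has left side $0$ or right side $1$. Applying (9) to $h$ gives $1\le0$, a contradiction. ∎

### 7.4 Conclusion of the proof

**Part 1.** The homomorphism $L_DA\to D^{TX}$ is composition with $t\mapsto h_t$. It is injective by Lemma 5 and continuity.

**Part 2.** By §7.2, each coalgebra on $X$ makes $D^X$ an $L_D$-algebra. This gives soundness. Conversely, let $A$ be an $L_D$-algebra, embedded in $D^Y$ for $Y=\mathrm{Hom}(A,D)$. For each $u\in Y$, the map $\heartsuit a\mapsto u(\heartsuit^Aa)$ lies in $V(A)$. Lemmas 5 and 2 give completeness.

**Part 3.** Let $Y=\mathrm{Hom}(A,D)$ and let $t\ne t'$ in $TY$. Choose a finite $Y_0\subseteq Y$ with $t,t'\in TY_0$. By classical expressivity, some $\heartsuit U$ separates $t$ and $t'$, where $U$ is a tuple of subsets of $Y_0$.

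For distinct $u,u'\in Y_0$ there is $a_{u,u'}\in A$ with value $1$ at $u$ and $0$ at $u'$. To obtain it, apply a composite from $\Sigma$ to an element that separates $u$ and $u'$, and exchange $0$ and $1$ if necessary. For $W\subseteq Y_0$, the element
$$\bigvee_{u\in W}\ \bigwedge_{u'\in Y_0\setminus W}a_{u,u'}$$
restricts to the characteristic function of $W$. So some tuple $a$ from $A$ restricts to $U$. By naturality, $\heartsuit'_Y(\hat a)$ separates $t$ and $t'$. ∎

### 7.5 Examples and scope

**Agreement with [KPT].** Let $D$ be a semi-primal chain, with $\Sigma=\{\tau_d:d\in D^+\}$. Both $L_DA$ and $L'A$ embed in $D^{T\mathrm{Hom}(A,D)}$, by Theorem D and Lemma 1. For monotone modalities, (6) reduces to (1) on this set. So the two images have the same generators, and $L_D\cong L'$.

**Łukasiewicz logic.** For the standard MV-chain, $\mathbb{ISP}(D)$ is the class of semisimple MV-algebras. These are the MV-algebras in which $nx\le\neg x$ for all $n$ implies $x=0$ [CDM, §3.6]. Thus a complete equational calculus consists of:

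* the MV-axioms and this infinitary rule;
* a basis of the two-valued positive rules;
* commutation of each modality with $x\oplus x$ and $x\odot x$.

This is a coalgebraic analogue of [HT], as proposed in [KPT].

For Kripke frames, $\Box1=1$ and $\Box(x\wedge y)=\Box x\wedge\Box y$ form a basis. Indeed, a two-valued map obeying them determines a filter, and it is realized by the set of prime filters containing that filter. For finitely supported probability distributions, the classical modality "with probability at least $\pi$" lifts to the quantile $\sup\{r:\mu(a\ge r)\ge\pi\}$.

**Monotonicity cannot simply be dropped.** Let $NX=2^{PX}$ be the neighbourhood functor. Suppose $\lambda_X:[0,1]^X\to[0,1]^{NX}$ is natural and satisfies $\lambda_X(U)(t)=t(U)$ for subsets $U$. On $X=\{1,\dots,m\}\times\{0,1\}$ put
$$t(U)=|U|\bmod2,\qquad a(i,j)=\frac{i-j}{m},\qquad b(i,j)=\frac im.$$
Then $Na(t)$ is the map $U\mapsto|U\cap\{0,1\}|\bmod 2$, and $Nb(t)=0$. Both lie in $N\{0,1\}$, so naturality gives $\lambda(a)(t)=1$ and $\lambda(b)(t)=0$. But $\|a-b\|=1/m$. Hence no natural extension of the neighbourhood modality has a modulus of continuity independent of $X$.

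**What is not claimed.** For algebras that are not semi-primal, Theorem A gives the existence of a presentation, but no translation as explicit as Theorem C. Over $[0,1]$, the calculus is infinitary, as it is in [HT].

## References

[ARV] J. Adámek, J. Rosický, E. M. Vitale, *Algebraic Theories*, Cambridge Tracts in Mathematics 184.

[BD] M. Bílková, M. Dostál, Expressivity of many-valued modal logics, coalgebraically, WoLLIC 2016.

[BKV] A. Balan, A. Kurz, J. Velebil, Positive fragments of coalgebraic logics, *Log. Methods Comput. Sci.* 11(3:18), 2015.

[BS] S. Burris, H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, 1981.

[CDM] R. Cignoli, I. D'Ottaviano, D. Mundici, *Algebraic Foundations of Many-Valued Reasoning*, Kluwer, 2000.

[CP] C. Cîrstea, D. Pattinson, Modular construction of modal logics, CONCUR 2004.

[DK] F. Dahlqvist, A. Kurz, The positivication of coalgebraic logics, CALCO 2017.

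[FSWKN] J. Forster, L. Schröder, P. Wild, B. König, P. Nora, Computing distinguishing formulae for threshold-based behavioural distances, arXiv:2602.12084.

[HP] H. H. Hansen, W. Poiger, Many-valued coalgebraic dynamic logics: safety and strong completeness via reducibility, arXiv:2512.22851.

[HT] G. Hansoul, B. Teheux, Extending Łukasiewicz logics with a modality: algebraic approach to relational semantics, *Studia Logica* 101, 2013. See also arXiv:math/0612542.

[JP] F. Jankovec, W. Poiger, Pointed modal Abelian logic, algebraically, AiML 2026, arXiv:2606.31882.

[KP] A. Kurz, W. Poiger, Many-valued coalgebraic logic: from Boolean algebras to primal varieties, CALCO 2023.

[KPT] A. Kurz, W. Poiger, B. Teheux, Many-valued coalgebraic logic over semi-primal varieties, *Log. Methods Comput. Sci.* 20(3:6), 2024, arXiv:2308.14581.

[KR] A. Kurz, J. Rosický, Strongly complete logics for coalgebras, *Log. Methods Comput. Sci.* 8(3), 2012.

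[KW] K. Keimel, H. Werner, Stone duality for varieties generated by quasi-primal algebras, *Mem. Amer. Math. Soc.* 148, 1974.

[LL] C.-Y. Lin, C.-J. Liau, Many-valued coalgebraic modal logic: one-step completeness and finite model property, *Fuzzy Sets and Systems* 467, 2023.

[Pi] A. F. Pixley, The ternary discriminator function in universal algebra, *Math. Ann.* 191, 1971.

[Po] W. Poiger, Positive modal logic over finite MV-chains, AiML 2024.

[Tr] V. Trnková, Some properties of set functors, *Comment. Math. Univ. Carolin.* 10, 1969.
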